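# The index of the centre in groups whose subgroups have few conjugates

Claude

*Autonomous unpublished manuscript*

## List of symbols

- $\log$, the logarithm to base $2$
- $\mathrm Z(G)$, $\mathrm C_G(X)$, $\mathrm N_G(X)$, the centre, a centralizer, a normalizer
- $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed
- $A_p$, the Sylow $p$-subgroup of a finite nilpotent group $A$
- $z(n)$ and $z_{\mathrm{ab}}(n)$, see the Introduction
- $h_k(D)$, see Section 1

## Introduction

Let $G$ be a group. No subgroup of $G$ has more than $|G:\mathrm Z(G)|$ conjugates. In 1955, B. H. Neumann [13] proved a converse: if each subgroup has finitely many conjugates, then the centre has finite index. Eremin [7] showed that it suffices to assume this for the abelian subgroups.

To make these theorems quantitative, let $z(n)$ be the supremum of $|G:\mathrm Z(G)|$ over all groups $G$ in which every subgroup has at most $n$ conjugates. Let $z_{\mathrm{ab}}(n)$ be the same supremum over the groups in which every abelian subgroup has at most $n$ conjugates. Clearly $z(n)\le z_{\mathrm{ab}}(n)$. How fast do these functions grow?

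An explicit upper bound for $z(n)$ was given by Macdonald [12] in 1961. Later work has concentrated on finite $p$-groups. Cutolo, Smith and Wiegold studied the nilpotency class of such groups [5], and they proved that the centre has index at most $p^4$ when every subgroup has at most $p$ conjugates [6]. Bohanon [2, Conjecture 6.1] proposed a cubic bound: if every subgroup has at most $p^k$ conjugates, then the index should be at most $p^{3k}$, or $2^{3k+1}$ when $p=2$.

We show that there is no polynomial bound of any degree, and that $\log z(n)=(\log n)^{2-o(1)}$.

**Theorem A.** *There is a constant $c>0$ such that, as $n\to\infty$, one has*
$$n^{\,c\log n/\log\log n}\ \le\ z(n)\ \le\ n^{(\frac14+o(1))\log n}.$$
*For every prime number $p$, the lower bound holds already among finite $p$-groups, with a constant $c$ depending on $p$.*

For Eremin's theorem we determine the exponent asymptotically.

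**Theorem B.** *As $n\to\infty$, one has $z_{\mathrm{ab}}(n)=n^{(\frac14+o(1))\log n}$.*

The two exponents in Theorem A differ by a factor of order $\log\log n$. We do not close that gap.

The upper bound common to both theorems is Proposition 6. Its proof occupies Sections 2 and 3 and does not use the classification of finite simple groups.

The lower bounds come from extending a $p$-group $P$ by a large group of central automorphisms, which move elements by members of a central subgroup $W$. This is done in Section 4. A subgroup has a small orbit under these automorphisms if it has few generators or if it contains $W$. The difficulty is to find a small group $P$ in which essentially every subgroup falls under one of these two cases. In Section 5 we build one from a periodic graph whose edges are labelled by powers of the Frobenius map. Theorems A and B are deduced in Section 6.

## 1. Preliminaries

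We first record two known results and some elementary facts.

**Lemma 1** (Chermak–Delgado [4]; see [9, Theorem 1.41]). *A finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$.*

**Lemma 2.** *For each positive integer $k$ there is an integer $\rho(k)$ with the following property. For all primes $p$ and $\ell$, every $p$-group of automorphisms of a $k$-generated finite abelian $\ell$-group can be generated by $\rho(k)$ elements.*

*Proof.* For $p=\ell$, a result of P. Hall gives the bound $k(5k-1)/2$; see [15]. For $p\ne\ell$, the group acts faithfully on the Frattini quotient, so it embeds in $\mathrm{GL}_k(\mathbb F_\ell)$. Over an algebraic closure it is monomial. It therefore has a $k$-generated abelian subgroup of index at most $k!$. ∎

For a finite abelian group $D$, we put
$$h_k(D)=\min\{\log|D:D_0| : D_0\le D \text{ is $k$-generated}\}.$$
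Passing to a quotient does not increase $h_k$. Every subgroup of $D$ is isomorphic to a quotient of $D$, so passing to a subgroup does not increase $h_k$ either. If the exponent of $D$ divides $r$, then
$$\log|D|\le h_k(D)+k\log r. \tag{1}$$

## 2. A large abelian subgroup

In this section $n\ge2$, and $G$ is a finite group in which every abelian subgroup has at most $n$ conjugates. We aim at the following result.

**Proposition 3.** *The conjugacy classes of elements of $G$ have size at most $n^7$, and $G$ has an abelian normal subgroup of index at most $n^{22}$.*

Estimates in the spirit of the next lemma go back to [12]; see also [5] for $p$-groups.

**Lemma 4.** *Each element of $G$ has at most $4n^5$ conjugates.*

*Proof.* Let $x\in G$, and write $X=\langle x\rangle$ and $N=\mathrm N_G(X)$. We first show that
$$|[X,g]|\le 2n^2\quad\text{for all } g\in N. \tag{2}$$
The subgroup $X_0=\mathrm N_X(\langle g\rangle)$ has index at most $n$ in $X$. With $D=[X_0,g]$, we get $|[X,g]|\le n|D|$. Moreover $D\le X_0\cap\langle g\rangle$, so $Y=X_0\langle g\rangle$ has class at most $2$ and commutator subgroup $D$.

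Fix a prime $p$ dividing $|D|$. Then $Y_p=\langle v\rangle\langle w\rangle$ with $D_p\le\langle v\rangle\cap\langle w\rangle$. Let this intersection have index $p^\alpha$ in $\langle v\rangle$ and index $p^\beta$ in $\langle w\rangle$. By symmetry we may assume $\alpha\ge\beta$, and after changing the generator $v$ we may assume $v^{p^\alpha}=w^{p^\beta}$. This element is central, so the exponent of $D_p$ divides $p^\beta$.

Put $y=wv^{-p^{\alpha-\beta}}$. Then $y^{p^\beta}$ is the $\binom{p^\beta}{2}$-th power of an element of $D_p$, so its order divides $\gcd(p,2)$. Since $y$ generates the cyclic group $Y_p/\langle v\rangle$ of order $p^\beta$, we have $\langle y\rangle\cap\langle v\rangle=\langle y^{p^\beta}\rangle$. The element $[v,y]$ generates $D_p$, and $v^k$ can normalize $\langle y\rangle$ only if $[v,y]^k\in\langle y\rangle\cap\langle v\rangle$. Thus $\langle y\rangle$ has at least $|D_p|/\gcd(p,2)$ conjugates in $Y_p$.

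The product of these subgroups $\langle y\rangle$ over all $p$ is cyclic and has at least $|D|/2$ conjugates. Hence $|D|\le 2n$, and (2) follows.

If $[X_p,N]\neq1$, then the elements $g\in N$ with $[X_p,g]\ne[X_p,N]$ form a proper subgroup of $N$, namely the kernel of the action on $X_p/[X_p,N]^p$. The average of $\log|[X,g]|$ over $g\in N$ is therefore at least $\frac12\log|[X,N]|$. Now (2) gives $|[X,N]|\le4n^4$, and $x$ has at most $|G:N|\,|[X,N]|\le 4n^5$ conjugates. ∎

The next proof uses a familiar device for controlling endomorphisms by a few subspaces; compare [3].

**Lemma 5.** *For each abelian subgroup $A$ of $G$, one has $|G:\mathrm C_G(A)|\le 4n^9$.*

*Proof.* Write $A=\langle e_1\rangle\times\dots\times\langle e_d\rangle$, where the order of $e_{i+1}$ divides that of $e_i$. For $\epsilon\in\mathbb Z/2\mathbb Z$, put
$$A_\epsilon=\langle e_i: i\equiv\epsilon\rangle,\qquad D_\epsilon=\langle e_ie_{i+1}: i\equiv\epsilon,\ i<d\rangle .$$
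The condition on the orders implies $D_\epsilon\cap A_{\epsilon+1}=1$. Let $S$ be the intersection of $\mathrm C_G(e_1)$ with the normalizers of these four subgroups. By Lemma 4, its index is at most $4n^9$.

Suppose that $g\in S$ centralizes $e_i$, where $i<d$ and $i\equiv\epsilon$. Then $[e_{i+1},g]=[e_ie_{i+1},g]$ lies in $A_{\epsilon+1}\cap D_\epsilon=1$. By induction, $S$ centralizes $A$. ∎

Proposition 3 now follows. Indeed, $4n^5\le n^7$. A maximal abelian subgroup equals its centralizer, so it has index at most $4n^9\le n^{11}$, and Lemma 1 applies.

## 3. The constant one quarter

Here we prove the upper bound.

**Proposition 6.** *As $n\to\infty$, one has $\log z_{\mathrm{ab}}(n)\le(\frac14+o(1))(\log n)^2$.*

**Lemma 7.** *The value $z_{\mathrm{ab}}(n)$ is unchanged if one allows only finite groups in its definition.*

*Proof.* Let $G$ be a group whose abelian subgroups have at most $n$ conjugates. By Eremin's theorem, $G=G_0\mathrm Z(G)$ for some finitely generated subgroup $G_0$. The centre of $G_0$ has finite index and is finitely generated, so it has a torsion-free subgroup $Z_0$ of finite index. By Schur's theorem, $[G_0,G_0]$ is finite, and so it meets $Z_0$ trivially.

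Two elements of $G_0$ therefore commute if and only if their images in the finite group $G_0/Z_0$ do. It follows that $G_0/Z_0$ has the same central quotient as $G$, and that its abelian subgroups have at most $n$ conjugates. ∎

For the rest of this section, $G$ is as in Section 2 and $s=\log n$. We fix an abelian normal subgroup $A$ with $\log|G:A|\le22s$ and write it additively. For $g\in G$, the map $a\mapsto[a,g]=a^g-a$ is an endomorphism of $A$, and
$$\log|[A,g]|=\log|A:\mathrm C_A(g)|\le7s .$$

The following lemma belongs to a family of results on almost invariant subgroups and subspaces [1, 10, 14, 16]. Its proof is a measuring argument in the style of [4].

**Lemma 8.** *There are $G$-invariant subgroups $A_0$ and $E$ of $A$ such that $[A_0,G]\le E$ and $|A:A_0|\,|E|\le2^{14s}$.*

*Proof.* For subgroups $X$ and $Y$ of $A\times A$, put
$$d(X,Y)=\log|X+Y:X\cap Y|=2\log|X+Y|-\log|X|-\log|Y|.$$
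For $g\in G$, let $\Gamma_g=\{(a,a^g):a\in A\}$. Then $d(\Gamma_1,\Gamma_g)\le14s$. Define $F(X)=\sum_{g\in G}d(X,\Gamma_g)$.

From $(X\cap Y)+\Gamma_g\le(X+\Gamma_g)\cap(Y+\Gamma_g)$ we obtain
$$F(X+Y)+F(X\cap Y)\le F(X)+F(Y).$$
So the sum $X$ of all subgroups minimizing $F$ also minimizes $F$. The group $G\times G$ preserves $F$ and permutes the $\Gamma_g$ transitively. Hence $X$ is invariant under $G\times G$, and
$$d(X,\Gamma_1)=F(X)/|G|\le F(\Gamma_1)/|G|\le14s.$$

Take $A_0=\{a:(a,a)\in X\}$ and $E=\{e:(0,e)\in X\}$. If $a\in A_0$, then $(a,a^g)\in X$, and so $[a,g]\in E$. Finally, $|A:A_0|=|\Gamma_1:X\cap\Gamma_1|$ and $|E|\le|X:X\cap\Gamma_1|$. ∎

We keep $A_0$ and $E$ from now on. Let $S\le N$ be subgroups of $G$ and let $a\in\mathrm C_{A_0}(S)$. Summing the conjugates of $a$ over a right transversal of $S$ in $N$, we find that
$$|N:S|\,a\in\mathrm C_{A_0}(N)+E. \tag{3}$$

We will descend from $A$ to $\mathrm C_A(G)$ in three steps. The next two lemmas show that the first two steps are negligible.

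**Lemma 9.** *Let $A_1\le A$ and let $k$ be a positive integer. Then there are $a_1,\dots,a_k\in A_1$ such that $C=\mathrm C_G(a_1,\dots,a_k)$ satisfies*
$$\log|A_1:\mathrm C_{A_1}(C)|\le29s\,(22s/k+1).$$

*Proof.* Choose each $a_{i+1}\in A_1$ with an orbit under $\mathrm C_G(a_1,\dots,a_i)$ that is as large as possible. These orbit sizes do not increase with $i$, and the product of the first $k$ of them is $|G:C|\le|G:A|$. Thus every element of $A_1$ has a $C$-orbit of size at most $m=2^{22s/k}$.

The proportion of commuting pairs in $A_1\times C$ is then at least $1/m$. It follows that the set
$$Y=\{y\in C:|A_1:\mathrm C_{A_1}(y)|\le2m\}$$
has at least $|C|/(2m)$ elements. The subgroup $\langle Y\rangle$ contains $A$, and it is generated by $A$ and at most $22s$ elements of $Y$. At most $\log(2m)$ further elements are needed to generate $C$. Intersecting the centralizers of all these generators gives
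$$\log|A_1:\mathrm C_{A_1}(C)|\le 22s\log(2m)+7s\log(2m).\qquad∎$$

Let $\nu$ be the number of primes dividing $|A:A_0|\,|E|$. Since $\nu!\le2^{14s}$, we have $\nu=o(s)$, uniformly in $G$.

**Lemma 10.** *Let $D\le A$ be $k$-generated, and write $C=\mathrm C_G(D)$ and $N=\mathrm N_G(D)$. Then*
$$\log|\mathrm C_A(C):\mathrm C_A(N)|\le14s\,(\rho(k)\nu+1).$$

*Proof.* If a prime $\ell$ does not divide $|A:A_0|\,|E|$, then $A_\ell$ is central in $G$. Hence $N/C$ embeds in a product of at most $\nu$ groups $\mathrm{Aut}(D_\ell)$. By Lemma 2, each Sylow subgroup of $N/C$ is generated by $d=\rho(k)\nu$ elements.

Put $V=\mathrm C_{A_0}(C)$. Let $p$ be a prime and let $S/C$ be a Sylow $p$-subgroup of $N/C$. Taking commutators with $d$ generators of $S/C$ gives a homomorphism $V_p\to(E_p)^d$ with kernel $\mathrm C_{V_p}(S)$. Since $p\nmid|N:S|$, it follows from (3) that this kernel lies in $\mathrm C_{V_p}(N)+E_p$. Thus $|V_p:\mathrm C_{V_p}(N)|\le|E_p|^{d+1}$. Multiplying over all $p$, we get
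$$|\mathrm C_A(C):\mathrm C_A(N)|\le|A:A_0|\,|E|^{d+1}\le 2^{14s(d+1)}.\qquad∎$$

**Lemma 11.** *Let $k$ be a positive integer, let $w=\max_{y\in G}h_k([A,y])$, and let $N\le G$. Then*
$$\log|\mathrm C_A(N):\mathrm C_A(G)|\le(w+k)\log|G:N|+14s.$$

*Proof.* Choose a chain $N=N_0<N_1<\dots<N_t=G$ in which each term is maximal in the next. Put $r_i=|N_{i+1}:N_i|$ and $C_i=\mathrm C_{A_0}(N_i)$.

For $y\in N_{i+1}\setminus N_i$, the quotient $C_i/C_{i+1}$ is isomorphic to $[C_i,y]\le[A,y]$. Its quotient $D_i=(C_i+E)/(C_{i+1}+E)$ therefore satisfies $h_k(D_i)\le w$. By (3), the exponent of $D_i$ divides $r_i$. Now (1) yields
$$\log|D_i|\le w+k\log r_i\le(w+k)\log r_i.$$
The lemma follows, because $|\mathrm C_A(N):\mathrm C_A(G)|\le|A:A_0|\,|E|\prod_i|D_i|$. ∎

We can now prove Proposition 6. Fix a positive integer $k$, and choose $x\in G$ for which $w=h_{k+1}([A,x])$ is maximal. Let $a_1,\dots,a_k$ be given by Lemma 9 for $A_1=\mathrm C_A(x)$, and define
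$$B=\langle x,a_1,\dots,a_k\rangle,\qquad D=B\cap A,\qquad C=\mathrm C_G(D),\qquad N=\mathrm N_G(D).$$
The group $B$ is abelian, so all its subgroups are $(k+1)$-generated. Write $u=\log|G:N|$.

The subgroup $A\,\mathrm N_G(B)$ lies in $N$. If $a\in A$ normalizes $B$, then $[a,x]\in B$. Therefore
$$n\ \ge\ |G:A\,\mathrm N_G(B)|\cdot|A:A\cap\mathrm N_G(B)|\ \ge\ |G:N|\cdot\big|[A,x]:[A,x]\cap B\big|\ \ge\ 2^{u+w}.$$
So $u+w\le s$, and hence $uw\le s^2/4$.

Since $D$ contains $a_1,\dots,a_k$, Lemma 9 applies to the first of the following indices. Lemmas 10 and 11, with $k+1$ in place of $k$, apply to the other two:
$$\begin{aligned}
\log|A:\mathrm C_A(C)|&\le7s+29s\,(22s/k+1),\\
\log|\mathrm C_A(C):\mathrm C_A(N)|&\le14s\,(\rho(k+1)\nu+1),\\
\log|\mathrm C_A(N):\mathrm C_A(G)|&\le s^2/4+(k+15)s .
\end{aligned}$$
As $\mathrm C_A(G)\le\mathrm Z(G)$ and $\log|G:A|\le 22s$, we conclude that
$$\log|G:\mathrm Z(G)|\le\Big(\frac14+\frac{638}{k}\Big)s^2+o(s^2),$$
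where the error term depends only on $k$ and $s$. The integer $k$ is arbitrary, so Proposition 6 follows from Lemma 7.

## 4. Adjoining central automorphisms

In this section, $P$ is a finite $p$-group and $\psi:P\to U$ is a homomorphism onto an $\mathbb F_p$-vector space. Further, $W$ is an elementary abelian subgroup of $\mathrm Z(P)\cap\ker\psi$.

The group $T=\mathrm{Hom}(U,W)$ acts on $P$ by $g^t=g\cdot t(\psi(g))$. We write
$$G=G(P,\psi,W)=P\rtimes T$$
and extend $\psi$ to a homomorphism $G\to U$ that is trivial on $T$. The subgroup $W$ is central in $G$ and contains $[G,T]$.

**Lemma 12.** *Let $H$ be a subgroup of $G$.*

1. *One has $|G:\mathrm Z(G)|\ge|W|^{\dim U}$.*
2. *One has $|T:\mathrm C_T(H)|\le|W|^{\dim\psi(H)}$.*
3. *If $W\le H$, then $T$ normalizes $H$.*
4. *For $d\ge3$, $g_i\in P$ and $t_i\in T$, one has $[g_1t_1,\dots,g_dt_d]=[g_1,\dots,g_d]$.*

*Proof.* The action of $T$ is faithful, so $T\cap\mathrm Z(G)=1$. This gives (1). Every $t\in T$ vanishing on $\psi(H)$ centralizes $H$, which gives (2). Part (3) holds because $[G,T]\le W$. For (4), note that $[g_1t_1,g_2t_2]$ is congruent to $[g_1,g_2]$ modulo the central subgroup $W$, and that $T$ centralizes $[P,P]W$. ∎

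For abelian subgroups, part (2) is all that we need.

**Proposition 13.** *For each positive integer $u$, one has $z_{\mathrm{ab}}(2^{2u})\ge2^{u^2}$.*

*Proof.* Let $U=\mathbb F_{2^u}$, and let $P_0$ be the set $U\times U$ with multiplication
$$(x,y)(x',y')=(x+x',\,y+y'+xx'^2);$$
compare [8]. Two elements of $P_0$ commute exactly when their first coordinates are linearly dependent over $\mathbb F_2$.

Take $W=\mathbb F_2^u$ and $P=P_0\times W$, and let $\psi$ be the first coordinate of $P_0$. Since $G/WT\cong P_0$, each abelian subgroup $H$ of $G$ has $\dim\psi(H)\le1$. The kernel of $\psi$ on $P$ is central in $G$. By Lemma 12(2), the centralizer of $H$ thus has index at most $|U|\,|W|=2^{2u}$. Lemma 12(1) finishes the proof. ∎

## 5. A central subgroup that cannot be avoided

Throughout this section, $p$ is a fixed prime and $u$ is a prime that is sufficiently large in terms of $p$. We put
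$$\beta=6p+21,\qquad r=\lceil\log u\rceil,\qquad L=2(r+3)\beta,\qquad q=p^u,$$
and we denote by $\sigma$ the automorphism $x\mapsto x^p$ of $\mathbb F_q$. Our goal is the following.

**Proposition 14.** *There are $P$, $\psi:P\to U$ and $W$ as in Section 4 with the following properties.*

1. *One has $\dim U=\lfloor u/2\rfloor$, $\ |W|\ge p^{u(r+3)}$ and $|P|\le p^{6\beta^2u(r+3)}$.*
2. *If $g_1,\dots,g_9\in P$ have linearly independent images in $U$, then $W$ lies in the subgroup generated by the commutators $[g_{i_1},\dots,g_{i_d}]$ with $d\ge3$.*

### 5.1 A labelled graph and its algebra

We start with the space $U$. Call a polynomial over $\mathbb F_q$ *sparse* if it is a non-zero linear combination of at most four of the monomials $x^{p^e}$ with $0\le e\le L$.

**Lemma 15.** *There is an $\mathbb F_p$-subspace $U$ of $\mathbb F_q$ of dimension $\lfloor u/2\rfloor$ such that no sparse polynomial vanishes at nine linearly independent elements of $U$.*

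*Proof.* There are at most $(L+1)^4q^4$ sparse polynomials, each with at most $p^L$ roots. A uniformly random subspace of dimension $\lfloor u/2\rfloor$ contains a given independent $9$-tuple with probability at most $q^{-9/2}$. So it fails the condition with probability at most $(L+1)^4p^{9L}q^{-1/2}$. This is less than $1$ for large $u$, because $L=O(\log u)$. ∎

We fix such a space $U$. Next we define an infinite directed graph, in which each edge $e$ carries an integer label $\lambda(e)$.

For $j\in\mathbb Z$, put $k_j=2p+2+\bar\jmath$, where $\bar\jmath\in\{0,1,2\}$ is the remainder of $j$ modulo $3$. Thus $6\le k_0<k_1<k_2$, and $k_0$ is even.

- *Block $j$* is a directed path. It starts with $k_j$ *plain* edges labelled $j$. It ends with four edges labelled $j,\ j+2,\ j+2,\ j+1$, in this order, which form *marker $j$*.
- The last vertex of block $j$ is the first vertex of block $j+1$. The resulting two-way infinite path is the *spine*.
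- At the end of the third plain edge of block $j$ we attach two more edges, both labelled $j+1$. One arrives from a new vertex, *source $j$*. The other leads to a new vertex, *sink $j$*.

The shift $j\mapsto j+3$ is an automorphism $\tau$ of the graph. It moves the spine by $\beta$ edges and adds $3$ to every label. The images of a path under the powers of $\tau$ are called its *translates*.

For $d\ge1$, let $R_d$ be the $\mathbb F_p$-space of all functions $f$ from the set of directed paths of length $d$ to $\mathbb F_q$ such that
$$f(\tau\pi)=\sigma^3(f(\pi))\quad\text{for all }\pi .$$
Then $R=\bigoplus_{d\ge1}R_d$ is a graded associative $\mathbb F_p$-algebra under the product
$$(fg)(\pi)=\sum_{\pi=\pi'\pi''}f(\pi')g(\pi''),$$
where $\pi'\pi''$ denotes $\pi'$ followed by $\pi''$. For elements of $R$, brackets denote the Lie product $[f,g]=fg-gf$.

Up to translation there are $\beta+6$ edges. A path of given length is determined by its first edge and by whether it ends at a sink. Hence
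$$\dim_{\mathbb F_p}R_d\le2(\beta+6)u\le3\beta u. \tag{4}$$

For a path $\pi$ and $v\in\mathbb F_q$, let $E(\pi,v)$ be the element of $R$ that is supported on the translates of $\pi$ and takes the value $v$ at $\pi$. These elements span $R$. For $x\in\mathbb F_q$, define $X(x)\in R_1$ by
$$X(x)(e)=\sigma^{\lambda(e)}(x).$$
The map $X$ is $\mathbb F_p$-linear and injective.

In Sections 5.2 and 5.3 we fix linearly independent elements $x_1,\dots,x_9$ of $U$. We let $\mathfrak L$ be the Lie subalgebra of $R$ generated over $\mathbb F_p$ by $X(x_1),\dots,X(x_9)$.

### 5.2 Filling one path

For $i\le j$, let $\pi[i,j]$ be the path along the spine that begins with marker $i$ and ends with marker $j$. We put $\pi_*=\pi[-1,3r]$, and we will show that $\mathfrak L$ contains $E(\pi_*,v)$ for every $v\in\mathbb F_q$.

Write $a,b,c$ for $x_1,x_2,x_3$, and define
$$M=\big[[X(a),X(b)],[X(a),X(c)]\big],\qquad M'=\big[[X(b),X(a)],[X(b),X(c)]\big].$$

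**Lemma 16.** *The elements $M$ and $M'$ are supported on the markers. There are non-zero $\delta,\delta'\in\mathbb F_q$, with $\delta'/\delta\notin\mathbb F_p$, such that their values on marker $j$ are $\sigma^j(\delta)$ and $\sigma^j(\delta')$ respectively.*

*Proof.* An element $[X(x),X(y)]$ vanishes on a path $e_1e_2$ with $\lambda(e_1)=\lambda(e_2)$. So $M$ and $M'$ vanish on $e_1e_2e_3e_4$ unless $\lambda(e_1)\ne\lambda(e_2)$ and $\lambda(e_3)\ne\lambda(e_4)$.

Along a path, the label can change only after the first or third edge of a marker, or at a vertex where a source and a sink are attached. Two such vertices are at distance $2$ only if they lie inside the same marker. This proves the first assertion.

Write $a_i=\sigma^i(a)$, and similarly for $b$ and $c$. The value of $M$ on marker $j$ is $\sigma^j(\delta)$, where
$$\delta=(a_0b_2-b_0a_2)(a_2c_1-c_2a_1)-(a_0c_2-c_0a_2)(a_2b_1-b_2a_1)=-a_2\Delta$$
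and
$$\Delta=\det\begin{pmatrix}a_0&a_1&a_2\\ b_0&b_1&b_2\\ c_0&c_1&c_2\end{pmatrix}.$$
The Moore determinant $\Delta$ is non-zero, because $a,b,c$ are linearly independent over $\mathbb F_p$; see [11, Lemma 3.51]. Exchanging $a$ and $b$ gives $\delta'=b_2\Delta$. Hence $\delta'/\delta=-\sigma^2(b/a)\notin\mathbb F_p$. ∎

For $y_1,\dots,y_k\in\{a,b\}$, we call the element
$$Y=[X(y_1),[X(y_2),\dots,[X(y_k),M]\dots]]\in\mathfrak L\cap R_{k+4}$$
a *$k$-word*. It is supported on paths that contain a marker. If $k=k_j$, then
$$Y(\text{block }j)=\sigma^j(y_1\cdots y_k\,\delta). \tag{5}$$
Still for $k=k_j$, its value on marker $j-1$ followed by the plain edges of block $j$ is
$$(-1)^k\sigma^{j-1}(\delta)\,\sigma^j(y_1\cdots y_k). \tag{6}$$

**Lemma 17.** *There is a non-zero $v_0\in\mathbb F_q$ such that $E(\pi[-1,0],v_0)\in\mathfrak L$.*

*Proof.* Let $Y$ be the $k_0$-word with all $y_i$ equal to $a$. Then $[M',Y]$ is supported on paths of length $k_0+8$ that contain two markers. Since $k_0<k_1<k_2$, these are the translates of $\pi[-1,0]$. As $k_0$ is even, (5) and (6) show that the value on $\pi[-1,0]$ is
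$$v_0=a^{k_0}\big(\sigma^{-1}(\delta')\,\delta-\sigma^{-1}(\delta)\,\delta'\big).$$
This is non-zero, because $\sigma$ does not fix $\delta'/\delta$. ∎

A Lie product can in general extend a path at either end. The three different block lengths allow us to extend it at the right end only.

**Lemma 18.** *Let $j\ge0$ be a multiple of $3$ and let $v\in\mathbb F_q$. For $i=1,2,3$, let $Y_i$ be a $k_{j+i}$-word, and let $\eta_i$ be its value on block $j+i$. Then*
$$\big[[[E(\pi[-1,j],v),Y_1],Y_2],Y_3\big]=E(\pi[-1,j+3],\,v\eta_1\eta_2\eta_3).$$

*Proof.* Let $V=E(\pi[h,l],v')$ and let $Y$ be a $k$-word. Since $Y$ is supported on paths containing a marker, we have two rules.

- If $k<k_{l+1}$, then $VY=0$. If $k=k_{l+1}$, then $VY=E(\pi[h,l+1],\,v'\,Y(\text{block }l+1))$.
- If $k<k_h$, then $YV=0$. If $k=k_h$, then $YV$ is supported on the translates of $\pi[h-1,l]$.

Note that $k_{-1}=k_2$ and $k_{-2}=k_1$. Since $Y_1$ is a $k_1$-word, the first bracket equals $E(\pi[-1,j+1],v\eta_1)$. Since $Y_2$ is a $k_2$-word, the second bracket equals
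$$E(\pi[-1,j+2],v\eta_1\eta_2)+E(\pi[-2,j+1],v'')$$
for some $v''\in\mathbb F_q$. Finally, $Y_3$ is a $k_0$-word. It annihilates the second summand from both sides, and it annihilates the first summand from the left. What remains is the stated element. ∎

**Lemma 19.** *For every $v\in\mathbb F_q$, one has $E(\pi_*,v)\in\mathfrak L$.*

*Proof.* Choose $e_1,\dots,e_{3r}\in\{0,\dots,p-1\}$. For block $j$, take a $k_j$-word in which $e_j$ of the $y_i$ equal $b$ and the others equal $a$.

Start from Lemma 17 and apply Lemma 18 a total of $r$ times. By (5), the algebra $\mathfrak L$ contains $E(\pi_*,\gamma\zeta^e)$, where
$$\zeta=\sigma(b/a),\qquad e=\sum_{j=1}^{3r}e_jp^{j-1},\qquad \gamma=v_0\prod_{j=1}^{3r}\sigma^j(a^{k_j}\delta)\neq0 .$$
The element $\gamma$ does not depend on the $e_j$, and $e$ takes all values from $0$ to $p^{3r}-1$. Since $u$ is prime and $\zeta\notin\mathbb F_p$, the powers $1,\zeta,\dots,\zeta^{u-1}$ form a basis of $\mathbb F_q$ over $\mathbb F_p$. As $p^{3r}\ge u$, the lemma follows. ∎

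### 5.3 Filling all long paths

**Lemma 20.** *If $L/2\le d\le L$, then $R_d\subseteq\mathfrak L$.*

*Proof.* The length of $\pi_*$ is at most $(r+1)\beta$. A path of length at least $L/2=(r+3)\beta$ has at most two edges off the spine, so it contains a translate of $\pi_*$. It is thus enough to show that $E(\pi,\mathbb F_q)\subseteq\mathfrak L$ for each path $\pi$ of length at most $L$ that contains $\pi_*$.

We use induction on the length, starting from Lemma 19. Let $\pi$ contain $\pi_*$, have length less than $L$, and satisfy $E(\pi,\mathbb F_q)\subseteq\mathfrak L$. Let $\mathcal E$ be the set of edges that extend $\pi$ at one of its ends. For $e\in\mathcal E$, write $\pi_e$ for the extended path.

At each end there are at most two such edges, and if there are two, their labels differ by $1$. The labels at the left end are at most $0$, and those at the right end are at least $3r+1$. Hence $|\mathcal E|\le4$, and the edges in $\mathcal E$ have distinct labels. Each block has at least ten edges, so these labels differ by at most $L$.

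The rows of the matrix $\big(\sigma^{\lambda(e)}(x_i)\big)_{e\in\mathcal E,\,1\le i\le9}$ are linearly independent over $\mathbb F_q$. Otherwise, applying a suitable power of $\sigma$ to a dependence would give a sparse polynomial vanishing at $x_1,\dots,x_9$, against Lemma 15.

For all $v_1,\dots,v_9\in\mathbb F_q$, the algebra $\mathfrak L$ contains
$$\sum_{i=1}^9[X(x_i),E(\pi,v_i)]=\sum_{e\in\mathcal E}\pm E\Big(\pi_e,\ \sum_{i=1}^9\sigma^{\lambda(e)}(x_i)\,v_i\Big),$$
where the sign is $+$ at the left end and $-$ at the right end. By the independence of the rows, the inner sums can be given arbitrary values. Therefore $E(\pi_e,\mathbb F_q)\subseteq\mathfrak L$ for each $e\in\mathcal E$. ∎

We finish the section by proving Proposition 14. Let $\overline R=R/\bigoplus_{d>L}R_d$, and let $\overline R_{\ge d}$ be its ideal spanned by the components of degree at least $d$. Define
$$P=\{1+X(x)+y : x\in U,\ y\in\overline R_{\ge2}\},\qquad\psi(1+X(x)+y)=x .$$
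Then $P$ is a subgroup of the finite $p$-group $1+\overline R$, and $\psi$ is a homomorphism onto $U$. By (4), we have $|P|\le p^{3\beta uL}=p^{6\beta^2u(r+3)}$.

Let $I\subseteq\overline R$ be spanned by the elements $E(\pi,v)$, where $\pi$ runs from a source to a sink and has length between $L/2$ and $L$. Such a path cannot be extended, so $I\overline R=\overline RI=0$. Thus $W=1+I$ is elementary abelian and lies in $\mathrm Z(P)\cap\ker\psi$.

The path from source $0$ to sink $3i$ has length $i\beta+2$. This lies between $L/2$ and $L$ for $r+3\le i\le2r+5$. Hence $|W|\ge q^{r+3}$, and part (1) is proven.

Now let $g_1,\dots,g_9\in P$ have linearly independent images $x_1,\dots,x_9$. Then
$$[g_{i_1},\dots,g_{i_d}]\equiv1+[X(x_{i_1}),\dots,X(x_{i_d})]\pmod{\overline R_{\ge d+1}},$$
and the Lie monomials on the right span $\mathfrak L\cap R_d$. By Lemma 20 and downward induction on $d$, the commutators of weight at least $d$ generate $1+\overline R_{\ge d}$ whenever $L/2\le d\le L$. For $d=L/2$, this group contains $W$. This proves part (2).

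## 6. Proofs of the main theorems

### 6.1 Theorem A

The upper bound follows from Proposition 6, since $z(n)\le z_{\mathrm{ab}}(n)$.

For the lower bound, fix a prime $p$. Take $P$, $\psi$ and $W$ from Proposition 14, and let $H$ be a subgroup of $G=G(P,\psi,W)$.

- If $\dim\psi(H)\le8$, then Lemma 12(2) shows that $H$ has at most $|P|\,|W|^8$ conjugates.
- If $\dim\psi(H)\ge9$, then $H$ contains elements $g_1t_1,\dots,g_9t_9$, with $g_i\in P$ and $t_i\in T$, whose images in $U$ are independent. By Lemma 12(4) and Proposition 14(2), the subgroup $H$ contains $W$. By Lemma 12(3), it has at most $|P|$ conjugates.

So every subgroup of $G$ has at most $|P|^9\le p^{54\beta^2u(r+3)}$ conjugates. On the other hand, Lemma 12(1) gives
$$|G:\mathrm Z(G)|\ge p^{\lfloor u/2\rfloor\,u(r+3)} .$$

Given a large integer $n$, let $u$ be the largest prime with $p^{54\beta^2u(r+3)}\le n$, where $r=\lceil\log u\rceil$. By Bertrand's postulate, there is a constant $c_1>0$, depending only on $p$, such that
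$$u(r+3)\ge c_1\log n\qquad\text{and}\qquad u\ge c_1\frac{\log n}{\log\log n}.$$
It follows that $\log|G:\mathrm Z(G)|\ge c\,(\log n)^2/\log\log n$ for some $c>0$ depending only on $p$. As $G$ is a finite $p$-group, Theorem A is proven.

### 6.2 Theorem B

The upper bound is Proposition 6. Taking $u=\lfloor\frac12\log n\rfloor$ in Proposition 13, we get
$$\log z_{\mathrm{ab}}(n)\ge u^2=\big(\tfrac14-o(1)\big)(\log n)^2 ,$$
which is the matching lower bound.

## Bibliography

1. G. M. Bergman and H. W. Lenstra, Jr., *Subgroups close to normal subgroups*, J. Algebra 127 (1989), 80–97.
2. J. Bohanon, *Finite groups with maximal normalizers I*, arXiv:0905.3790.
3. S. Brenner and M. C. R. Butler, *Endomorphism rings of vector spaces and torsion free abelian groups*, J. London Math. Soc. 40 (1965), 183–187.
4. A. Chermak and A. Delgado, *A measuring argument for finite groups*, Proc. Amer. Math. Soc. 107 (1989), 907–914.
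5. G. Cutolo, H. Smith and J. Wiegold, *The nilpotency class of $p$-groups in which subgroups have few conjugates*, J. Algebra 300 (2006), 160–170.
6. G. Cutolo, H. Smith and J. Wiegold, *On finite $p$-groups with subgroups of breadth 1*, Bull. Aust. Math. Soc. 82 (2010), 84–98.
7. I. I. Eremin, *Groups with finite classes of conjugate abelian subgroups*, Mat. Sb. (N.S.) 47(89) (1959), 45–54.
8. G. Higman, *Suzuki 2-groups*, Illinois J. Math. 7 (1963), 79–96.
9. I. M. Isaacs, *Finite Group Theory*, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.
10. D. Kazhdan and A. Polishchuk, *Almost invariant subspaces and operators*, arXiv:2107.08085.
11. R. Lidl and H. Niederreiter, *Finite Fields*, second edition, Cambridge University Press, 1997.
12. I. D. Macdonald, *Some explicit bounds in groups with finite derived groups*, Proc. London Math. Soc. (3) 11 (1961), 23–56.
13. B. H. Neumann, *Groups with finite classes of conjugate subgroups*, Math. Z. 63 (1955), 76–96.
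14. A. Polishchuk and J. Ryan, *Almost invariant elements in modular lattices and subspaces*, arXiv:2612.00906.
15. J. E. Roseblade, *On groups in which every subgroup is subnormal*, J. Algebra 2 (1965), 402–412.
16. F. O. Wagner, *Almost invariant families*, Bull. London Math. Soc. 30 (1998), 235–240.
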